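\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak{so}(3)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title[Morse index rigidity without energy bounds]{Sharp Morse index rigidity of $\alpha$-harmonic spheres without energy bounds and a spectral gap for all exponents}
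\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhu proved that a nonconstant $\alpha$-harmonic map $\Sph^2\to\Sph^n$ of Morse index less than $3(n-2)$ is an isometric equatorial parametrization, provided that its energy is bounded and $\alpha$ is close to $1$ in terms of $n$ and of this bound. We remove the energy bound and make the range of $\alpha$ independent of $n$. We then treat arbitrary exponents. For every $\alpha>1$ we show that the weighted scalar operator of a nonconstant $\alpha$-harmonic sphere has at least $3$ negative eigenvalues unless the map is isometric. It follows that, for every $\alpha>1$, the rigidity theorem holds with the threshold $3(n-2)$ for maps into an equatorial $2$-sphere, and with the threshold $3(n-4)$ for all maps once $n$ is large. We also construct, for every $\alpha>1$, a nonisometric map of Morse index exactly $3(n-2)$.
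\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}

All spheres in this paper carry the unit round metric. For $\alpha>1$ and $\kappa>0$, an \emph{$\alpha$-harmonic map} $u:\Sph^2\to\Sph^n$ is a smooth critical point of
\[
E_{\alpha,\kappa}(u)=\frac12\int_{\Sph^2}(\kappa+|du|^2)^\alpha\,dA .
\]
We write $\ind_{\Sph^n}(u)$ and $\nul_{\Sph^n}(u)$ for its Morse index and nullity, and $r(u)$ for the dimension of the smallest equatorial sphere containing its image. We call $u$ \emph{isometric} if it is the restriction of a linear isometry $\R^3\to\R^{n+1}$.

Sacks and Uhlenbeck \cite{SU} introduced this functional to construct harmonic spheres, and Micallef and Moore \cite{MM} combined it with Morse theory. Lamm, Malchiodi and Micallef \cite{LMM1,LMM2} found that, for $\alpha$ near $1$, the only critical points $\Sph^2\to\Sph^2$ of degree $\pm1$ and low energy are the orthogonal maps. In \cite{LMM2} they asked whether Morse index estimates could take the place of the energy bounds. For targets of dimension at least $3$, the best answer so far is the following.

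\begin{theorem}[Gao--Zhu {\cite[Theorem 1.1]{GZ}}]\label{thm:GZ}
Given $n\ge3$, $\kappa>0$ and $\Lambda<\infty$, there is $\alpha_1(n,\kappa,\Lambda)>1$ with the following property. If $1<\alpha<\alpha_1$ and $u:\Sph^2\to\Sph^n$ is a nonconstant $\alpha$-harmonic map with $E_{\alpha,\kappa}(u)\le\Lambda$ and $\ind_{\Sph^n}(u)<3(n-2)$, then $u$ is isometric.
\end{theorem}

Gao and Zhu also showed that the threshold $3(n-2)$ is attained when $\alpha$ is near $1$. Their theorem still contains an energy bound. Its proof analyses bubble trees as $\alpha\searrow1$, so it does not apply to any prescribed exponent. This leads to the following question.

\medskip
\noindent\textbf{Question.} Does the index bound alone force rigidity, and how much of this rigidity survives for arbitrary $\alpha>1$?

\subsection{Sharp Morse index rigidity without an energy bound}

With $\sigma=(\kappa+|du|^2)^{\alpha-1}$, the coordinate functions of an $\alpha$-harmonic map lie in the kernel of
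\[
Jf=-\sigma^{-1}\Div(\sigma\nabla f)-|du|^2f\qquad\text{on }L^2(\sigma\,dA).
\]
As in \cite{GZ}, the \emph{scalar index} $I(u)$ is the number of negative eigenvalues of $J$, and $N(u)=\dim\ker J$. Our main result assumes nothing about the energy.

\begin{theorem}\label{thm:main}
Fix $\kappa>0$ and $\bar\alpha>1$. There are $\alpha_0=\alpha_0(\kappa)>1$ and $n_0=n_0(\kappa,\bar\alpha)$ such that the following holds. Let $n\ge3$ and $\alpha>1$, and let $u:\Sph^2\to\Sph^n$ be a nonconstant $\alpha$-harmonic map with
\begin{equation}\label{eq:hyp}
\ind_{\Sph^n}(u)<3(n-2).
\end{equation}
\begin{enumerate}
\item If $\alpha<\alpha_0$, then $u$ is isometric.
\item If the image of $u$ lies in an equatorial $2$-sphere, then $u$ is isometric, whatever the value of $\alpha$.
\item If $\alpha\le\bar\alpha$ and $n\ge n_0$, then either $u$ is isometric, or $I(u)=3$, $r(u)\in\{3,4\}$ and $\ind_{\Sph^n}(u)\ge3(n-4)$.
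\end{enumerate}
Moreover, for every $\alpha>1$ there is an $\alpha$-harmonic map $\Sph^2\to\Sph^2$ of degree $2$ whose equatorial inclusion in $\Sph^n$ has Morse index exactly $3(n-2)$ for all $n\ge2$. Thus the threshold in \textup{(1)} and \textup{(2)} is optimal at every exponent.
\end{theorem}

\begin{remark}
For every $\alpha>1$ and all large $n$, the least Morse index of a nonconstant, nonisometric $\alpha$-harmonic sphere in $\Sph^n$ therefore lies between $3n-12$ and $3n-6$. We do not prove that \eqref{eq:hyp} implies rigidity for all $\alpha>1$ and all $n\ge3$. For large $n$ the only case left open is the second alternative in (3), and we do not know whether it occurs.
\end{remark}

\subsection{The scalar spectral gap and a priori estimates}

Two results lie behind Theorem \ref{thm:main}. The first holds on the whole range of exponents.

\begin{theorem}[Scalar spectral gap]\label{thm:gap}
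Let $\alpha>1$, $\kappa>0$ and $n\ge2$. A nonconstant $\alpha$-harmonic map $u:\Sph^2\to\Sph^n$ is either isometric, in which case $I(u)=1$, or satisfies $I(u)\ge3$.
\end{theorem}

That $I(u)=1$ characterizes isometric maps is \cite[Theorem 1.5]{GZ}, of which we obtain a short proof. The new assertion is that $I(u)\neq2$. For harmonic spheres the value $2$ is excluded by twistor methods \cite{Eji,Kar}, which are not available when $\alpha>1$.

The second result converts an index bound into an energy bound. It is uniform both as $\alpha\searrow1$ and as $n\to\infty$.

\begin{theorem}[A priori estimates]\label{thm:apriori}
Fix $\kappa>0$, $\bar\alpha>1$ and $K\ge1$. There is $C=C(\kappa,\bar\alpha,K)$ such that every nonconstant $\alpha$-harmonic map $u:\Sph^2\to\Sph^n$ with $1<\alpha\le\bar\alpha$, $n\ge\frac{12}5\alpha$ and $\ind_{\Sph^n}(u)\le Kn$ satisfies
\[
E_{\alpha,\kappa}(u)\le C,\qquad r(u)\le C,\qquad \sqrt{\alpha-1}\,\log\bigl(1+\|du\|_{L^\infty}\bigr)\le C .
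\]
\end{theorem}

The bound on $r(u)$ is a counterpart of the stabilization theorem of Karpukhin and Stern \cite{KS} for harmonic maps of low index.

\subsection{Outline of the proofs}

For Theorem \ref{thm:apriori} we first average the second variation over the target, following Leung \cite{Leu}. This bounds the number of small scalar eigenvalues. A Pohozaev identity shows that each dyadic annulus around a maximum point of $|du|$, outside the concentration scale, carries weighted energy at least $c(\alpha-1)\max\sigma$. Too many such annuli would produce too many small eigenvalues. This bounds $\sigma$, and Korevaar's inequality then bounds the energy. A Wente type estimate controls $r(u)$.

For Theorem \ref{thm:gap} the main step is the inequality
\begin{equation}\label{eq:count-intro}
\ind_{\Sph^2}(u)+\nul_{\Sph^2}(u)\le3I(u)\qquad\text{when }N(u)=3 .
\end{equation}
Karpukhin's counting argument \cite{Kar}, used in \cite[Proposition 5.8]{GZ}, gives $3I(u)+3$. We gain three directions from the conformal gradient fields of the domain, corrected by a multiple of $u$ whose size is controlled by a weighted Bochner inequality. The gain is special to $\alpha>1$, since the identity has nullity $6$ as a harmonic map. By \eqref{eq:count-intro}, a map with $I(u)=2$ would be stable in $\Sph^2$ and nondegenerate modulo rotations. The continuation scheme of \cite[Section 5]{GZ} then carries it to exponents near $1$, where our energy bound and Theorem \ref{thm:GZ} exclude it.

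\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the identities that we need. Theorem \ref{thm:apriori} is proved in Section \ref{sec:energy} and Theorem \ref{thm:gap} in Section \ref{sec:gap}. Section \ref{sec:final} constructs the maps of degree $2$ and proves Theorem \ref{thm:main}.

\section{The weighted scalar equation and basic identities}\label{sec:prelim}

In this section, we fix notation and derive a Pohozaev inequality and a Bochner inequality. Throughout, $u:\Sph^2\to\Sph^n$ is a nonconstant $\alpha$-harmonic map, $\eps=\alpha-1$ and $e=|du|^2$. Integrals without a domain are taken over $\Sph^2$.

\subsection{The scalar form and the second variation}

For $s\ge0$ put
\[
\sigma(s)=(\kappa+s)^\eps,\qquad F(s)=\int_0^s\sigma,\qquad G(s)=s\sigma(s)-F(s),\qquad w(s)=\frac{\eps s}{\kappa+\alpha s}.
\]
On $\Sph^2$ these functions and their derivatives are evaluated at $e$. Direct computation gives
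\begin{equation}\label{eq:elem}
0\le w<1,\quad 0\le sw'\le w,\quad \sigma w=s\sigma'(1-w),\quad s\sigma'\le\eps\sigma,\quad F\le s\sigma\le\alpha F .
\end{equation}
Hence $G'=s\sigma'=w\,(s\sigma)'$ and $0\le(s\sigma w)'-G'=s\sigma w'\le\sigma w\le G'$. Integration yields
\begin{equation}\label{eq:G}
\tfrac12s\sigma w\le G\le s\sigma w .
\end{equation}

The Euler--Lagrange equation and the quadratic form of $J$ are
\begin{equation}\label{eq:EL}
\Div(\sigma\nabla u)+\sigma eu=0,\qquad Q(f)=\int\sigma\bigl(|\nabla f|^2-ef^2\bigr).
\end{equation}
We apply $Q$ to vector valued functions by summing over components. For a field $V\perp u$ let $\eta_V=\ip{du}{dV}$. The second variation of $E_{\alpha,\kappa}$ is $\alpha H$, where
\begin{equation}\label{eq:H}
H(V)=Q(V)+2\int\sigma'\eta_V^2 .
\end{equation}
If $u$ takes values in an equatorial $\Sph^r\subset\Sph^n$, each constant normal direction contributes a copy of $Q$ to $H$. Thus (see \cite[Proposition 2.3]{GZ})
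\begin{equation}\label{eq:split}
\ind_{\Sph^n}(u)=\ind_{\Sph^r}(u)+(n-r)I(u).
\end{equation}

Multiplication by $\sqrt\sigma$ conjugates $J$ to a Schr\"odinger operator on $\Sph^2$ with smooth potential. So functions in $\ker J$ have the unique continuation property, and by Courant's theorem they have at most $I(u)+1$ nodal domains. For any such operator, with eigenvalues numbered from $1$, the second eigenvalue has multiplicity at most $3$ \cite{Che}, and for $k\ge3$ the $k$-th has multiplicity at most $2k-3$ \cite{HHN}. A detailed proof of the latter bound is in \cite[Chapter 3]{BH}. Since $Q(1)<0$, we have $I(u)\ge1$, and these bounds read
\begin{equation}\label{eq:mult}
N(u)\le3\quad\text{if }I(u)=1,\qquad\qquad N(u)\le2I(u)-1\quad\text{if }I(u)\ge2 .
\end{equation}

\begin{lemma}\label{lem:rank}
The map $u$ is not constant on any open set, and $du$ has rank $2$ somewhere. In particular, $N(u)\ge r(u)+1\ge3$.
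\end{lemma}

\begin{proof}
The first claim follows by unique continuation for the functions $\ip bu$. Suppose that $du$ never has rank $2$. On some open set, $u$ then maps onto an arc. By \eqref{eq:EL} the tension field is $\tau=-\sigma^{-1}\sigma'\,du(\nabla e)$, which is tangent to this arc, so the arc is a geodesic. By unique continuation $u$ maps into a great circle. Then $u=(\cos h,\sin h)$ with $\Div(\sigma\nabla h)=0$ on $\Sph^2$, and $u$ is constant, a contradiction.
\end{proof}

\subsection{The Pohozaev inequality and equivariant maps}

Let $(\rho,\theta)$ be polar coordinates about a point $p\in\Sph^2$ and let $t=\log\tan(\rho/2)$. The metric is $g=\sech^2t\,(dt^2+d\theta^2)$, and we write $|Du|^2=|u_t|^2+|u_\theta|^2$. The following lemma is a form of the flux computation in \cite[Lemma 7.6]{GZ}.

\begin{lemma}\label{lem:poh}
On the circle $\{t\}\times\Sph^1$ bounding a ball $B$ centred at $p$,
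\begin{equation}\label{eq:poh}
\int_0^{2\pi}\sigma|u_t|^2\,d\theta\ge\int_BG\cos\rho\,dA .
\end{equation}
The left side is positive for every $t\in\R$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, the tensor $T=\sigma\ip{du}{du}-\frac12Fg$ is divergence free, and its trace is $G$. The field $\partial_t=-\nabla\cos\rho$ has covariant derivative $\cos\rho\,\Id$. The divergence theorem gives
$\int_0^{2\pi}T(\partial_t,\partial_t)\,d\theta=\int_BG\cos\rho\,dA$,
and \eqref{eq:poh} follows because $F\ge0$. For $t\le0$ the right side is positive by Lemma \ref{lem:rank}. For $t>0$ replace $p$ by $-p$.
\end{proof}

\begin{lemma}\label{lem:equiv}
Let $n=2$, and suppose that $du(Ax)=Bu$ for some $A,B\in\so$ that are not both zero. In suitable orthonormal coordinates on the domain and target,
\begin{equation}\label{eq:equiv}
u=\bigl(\sin\beta(t)\,\ee^{ik\theta},\cos\beta(t)\bigr),\qquad\beta'>0,\quad\beta(-\infty)=0,\quad\beta(+\infty)=m\pi,
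\end{equation}
with integers $k,m\ge1$. If $m=1$, then $N(u)=3$ and $I(u)=2k-1$, with exactly one negative radial profile for each angular frequency $0,\dots,k-1$. In all cases $I(u)\ne2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank}, both $A$ and $B$ are nonzero. Normalize so that $Ax=\partial_\theta$. Then $u(t,\theta)=\exp(\theta B)u(t,0)$, and $\exp(2\pi B)=\Id$ because the image spans $\R^3$. So $u=(z(t)\ee^{ik\theta},h(t))$ for an integer $k\ge1$, and $(\sigma z')'=\sigma(k^2-|Du|^2)z$. The Wronskian $\sigma\operatorname{Im}(\bar zz')$ is constant and tends to $0$ at the poles. After a rotation, $z$ is therefore real, and we can write $(z,h)=(\sin\beta,\cos\beta)$. Lemma \ref{lem:poh} gives $\beta'\neq0$, and $z$ vanishes at the poles. This proves \eqref{eq:equiv}.

Let $m=1$. In angular frequency $j$, the form $Q$ is a positive multiple of
\[
Q_j(f)=\int_\R\sigma\bigl(f'^2+(j^2-|Du|^2)f^2\bigr)\,dt .
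\]
The kernel function $\cos\beta$ has a single zero $t_0$, so it is the first Dirichlet eigenfunction on each of the two caps bounded by $t=t_0$. Hence $Q_0\ge0$ on the hyperplane $\{f(t_0)=0\}$, and $Q_j$ is positive definite there for $j\ge1$. So $Q_0$ has index at most $1$, and for $j\ge1$ the index and nullity of $Q_j$ add up to at most $1$. Now $\sin\beta$ lies in the kernel of $Q_k$. It follows that $Q_j$ has index $1$ for $j<k$, that $Q_k\ge0$, and that $Q_j>0$ for $j>k$. The kernel of $Q_0$ is spanned by $\cos\beta$, again by the Wronskian. Thus $I(u)=2k-1$ and $N(u)=3$.

Finally, the kernel function $\sin\beta\cos k\theta$ has $2km$ nodal domains. If $I(u)=2$, then $2km\le3$, so $k=m=1$ and $I(u)=1$, a contradiction.
\end{proof}

\subsection{A weighted Bochner inequality}

Define the endomorphism $P$ by $\ip{PX}Y=\ip{du(X)}{du(Y)}$, and let $\mathcal B=\Id+2\sigma^{-1}\sigma'P$. Then $\Id\le\mathcal B\le(2\alpha-1)\Id$. The Bochner formula for maps between unit spheres is
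\[
\tfrac12\Div\nabla e=|\nabla du|^2+\ip{\nabla\tau}{du}+e-e^2+|P|^2 .
\]
By \eqref{eq:EL}, $\sigma\ip{\nabla\tau}{du}=\Div(\sigma\ip\tau{\nabla u})=-\Div(\sigma'P\nabla e)$. Multiply the Bochner formula by $\sigma$, use $|P|^2\ge e^2/2$, and drop the term $\frac12\sigma'|\nabla e|^2\ge0$. As in \cite[proof of Lemma 5.11]{GZ}, this gives
\begin{equation}\label{eq:boch}
\tfrac12\Div(\sigma\mathcal B\nabla e)\ge\sigma\bigl(|\nabla du|^2+e-\tfrac12e^2\bigr).
\end{equation}
The point of the next lemma is that the same tensor $\mathcal B$ appears in a refined Kato inequality.

\begin{lemma}\label{lem:kato}
We have $2e|\nabla du|^2\ge\ip{\mathcal B\nabla e}{\nabla e}$ pointwise, and
\begin{equation}\label{eq:wineq}
\int\sigma\bigl(|\nabla(w(e))|^2+w^2\bigr)\le\frac12\int\sigma ew^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\nabla du-\frac12\tau\,g$ be the trace free part of $\nabla du$. In an orthonormal frame put $Z_i=\sum_j\ip{S_{ij}}{u_j}$, so that $2Z=\nabla e+\sigma^{-1}\sigma'P\nabla e$. Choose the frame with $Z_2=0$. Then $|Z|^2\le(|S_{11}|^2+|S_{12}|^2)e=\frac12|S|^2e$. Therefore
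\[
2e|\nabla du|^2\ge2e|S|^2\ge\bigl|\nabla e+\sigma^{-1}\sigma'P\nabla e\bigr|^2\ge\ip{\mathcal B\nabla e}{\nabla e}.
\]

Let $\chi(s)=w(s)^2/s$. Both $\chi$ and $\chi/s$ are smooth and nonnegative on $[0,\infty)$. Multiply \eqref{eq:boch} by $\chi(e)$, integrate by parts, and use the Kato inequality:
\[
\frac12\int\sigma\Bigl(\chi'+\frac\chi e\Bigr)\ip{\mathcal B\nabla e}{\nabla e}\le\int\sigma w^2\Bigl(\frac e2-1\Bigr).
\]
By \eqref{eq:elem}, $\frac12(\chi'+\chi/s)=ww'/s\ge w'^2$. Since $\mathcal B\ge\Id$, this proves \eqref{eq:wineq}.
\end{proof}

\section{Energy estimates from the Morse index}\label{sec:energy}

In this section, we prove Theorem \ref{thm:apriori}. For $0<\mu\le1$, let $I^\mu(u)$ be the index of
\[
Q^\mu(f)=\int\sigma\bigl(|\nabla f|^2-\mu ef^2\bigr),
\]
so that $I^1=I$. We show that the Morse index controls $I^{1/24}$, and that any one $I^\mu$ controls the energy and $N(u)$.

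\subsection{From the Morse index to scalar eigenvalues}

\begin{lemma}\label{lem:trace}
If $n\ge\frac{12}5\alpha$, then $\ind_{\Sph^n}(u)\ge\frac n{12}I^{1/24}(u)$.
\end{lemma}

\begin{proof}
For $Y:\Sph^2\to\R^{n+1}$ write $Y^\top=Y-\ip Yuu$. Let $b$ run over an orthonormal basis of $\R^{n+1}$. For a function $f$,
\[
\sum_b|d(fb^\top)|^2=n|\nabla f|^2+2ef^2,\qquad\sum_b|fb^\top|^2=nf^2,\qquad\eta_{fb^\top}=\ip{du(\nabla f)-efu}b .
\]
By \eqref{eq:H} and $e\sigma'\le\eps\sigma$,
\[
\sum_bH(fb^\top)\le\int\sigma\bigl((n+2\eps)|\nabla f|^2-(n-2\alpha)ef^2\bigr)\le\int\sigma\Bigl(2n|\nabla f|^2-\frac n6ef^2\Bigr).
\]
Let $\mathcal F$ be a space of dimension $k=I^{1/24}(u)$ on which $Q^{1/24}$ is negative definite. Give $\mathcal F\otimes\R^{n+1}$ the inner product $\int\sigma e\ip Y{Y'}$. By the last estimate, the form $Y\mapsto H(Y^\top)$ has trace at most $-kn/12$. By \eqref{eq:H}, its eigenvalues are at least $-1$. So at least $kn/12$ of them are negative, and $Y\mapsto Y^\top$ is injective on the corresponding subspace.
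\end{proof}

\subsection{The scalar nullity}

The next proof adapts Topping's level set proof of Wente's inequality \cite{Top}.

\begin{lemma}\label{lem:null}
$\displaystyle N(u)\le\frac12\int\frac e\sigma\,\int\sigma e$.
\end{lemma}

\begin{proof}
Let $0\ne f\in\ker J$. Since $Jf=0$ and $Ju=0$, the vector valued $1$-form $\sigma*(u\,df-f\,du)$ is closed. Write it as $dY$. Then
\[
\ip u{dY}=\sigma*df,\qquad\int\frac{|dY|^2}\sigma=\int\sigma(|\nabla f|^2+ef^2)=2\int\sigma ef^2 .
\]
Let $s\in(\min f,\max f)$ be a regular value, let $\Gamma=\{f=s\}$, and put $m=\int_\Gamma\sigma|\nabla f|>0$. With the appropriate orientation, $m=\int_\Gamma\ip u{dY}$. On each component of $\Gamma$ we may subtract from $u$ one of its values without changing this integral. Hence
\[
m\le\frac12\int_\Gamma|du|\int_\Gamma|dY|\le\frac m2\Bigl(\int_\Gamma\frac e{\sigma|\nabla f|}\Bigr)^{1/2}\Bigl(\int_\Gamma\frac{|dY|^2}{\sigma|\nabla f|}\Bigr)^{1/2}.
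\]
Divide by $m$ and integrate in $s$. The coarea formula and the Cauchy--Schwarz inequality give
\[
(\osc f)^2\le\frac12\int\frac e\sigma\,\int\sigma ef^2 .
\]
Since $\int\sigma ef=0$, the function $f$ has a zero, so the same bound holds for $\max f^2$. A basis $(f_i)$ of $\ker J$ that is orthonormal in $L^2(\sigma e\,dA)$ therefore satisfies $\sum f_i^2\le\frac12\int e/\sigma$ at every point. Integrate this against $\sigma e$.
\end{proof}

\subsection{Gradient and energy bounds}

\begin{proposition}\label{prop:bound}
Let $1<\alpha\le\bar\alpha$, $0<\mu\le1$ and $I^\mu(u)\le K$, where $K\ge1$ is an integer. Then
\[
\sqrt\eps\,\log\bigl(1+\|du\|_{L^\infty}\bigr)+E_{\alpha,\kappa}(u)+N(u)\le C(\kappa,\bar\alpha,\mu,K).
\]
\end{proposition}

\begin{proof}
The positive constants $c,C,L_0$ below depend only on $\kappa,\bar\alpha,\mu,K$.

\emph{Step 1: the gradient.} Let $L=\max|du|$ be attained at $p$. We may assume $L\ge L_0$, where $L_0\ge\max\{2,\sqrt\kappa\}$ is chosen below. Let $B=B_{1/L}(p)$. By \eqref{eq:boch} and \eqref{eq:elem},
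\[
\Div\bigl(\mathcal B\nabla(F(e))\bigr)\ge-\sigma e^2\ge-\bar\alpha L^2F(e).
\]
Rescale $B$ to unit size and apply the local maximum principle for subsolutions \cite[Theorem 8.17]{GT}. This gives
\[
F(L^2)^2\le CL^2\int_BF^2\le CL^2F(L^2)\int_BF,
\]
so $\int_BF\ge c\,\sigma(L^2)$ by \eqref{eq:elem}. For $s\ge\kappa$ we have $w(s)\ge\eps/(1+\bar\alpha)$. Thus \eqref{eq:G} gives $G(s)\ge c\eps(F(s)-F(\kappa))$ for all $s\ge0$. Also $F(\kappa)|B|\le\pi\kappa\,\sigma(L^2)/L^2$. For $L_0$ large we conclude that
\[
\int_BG\ge c\,\eps\,\sigma(L^2).
\]
For $-\log L\le t\le0$, the ball in Lemma \ref{lem:poh} contains $B$ and lies in the hemisphere centred at $p$. Therefore
\[
\int_0^{2\pi}\sigma|Du|^2\,d\theta\ge c\,\eps\,\sigma(L^2)\qquad\text{for }-\log L\le t\le0 .
\]
Since $\sigma\le\sigma(L^2)$, any $f=f(t)$ supported in this interval satisfies
\[
Q^\mu(f)\le\sigma(L^2)\int_\R\bigl(2\pi f'^2-c\mu\eps f^2\bigr)\,dt .
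\]
The right side cannot be negative definite on the span of the first $K+1$ Dirichlet eigenfunctions of the interval. Hence $2\pi^3(K+1)^2\ge c\mu\eps(\log L)^2$, which is the gradient bound. It implies $\eps\log(\kappa+L^2)\le C$, and so
\begin{equation}\label{eq:sigma}
c\le\sigma\le C\quad\text{on }\Sph^2 .
\end{equation}

\emph{Step 2: the energy.} By Korevaar's theorem \cite{Kor}, there is an absolute constant $C_0$ such that the Laplace eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ of any smooth metric on $\Sph^2$ satisfy $\lambda_K\cdot\operatorname{Area}\le C_0K$. Apply this to $(e+\delta)g$ with $\delta>0$, and put $M=C_0K/\int e$. We get a space of dimension $K+1$ on which
\[
\int|\nabla f|^2\le M\int(e+\delta)f^2 .
\]
There is a Poincar\'e inequality $\int f^2\le C_u\int(|\nabla f|^2+ef^2)$, with $C_u$ depending on $u$. If $\delta C_u\le\min\{1,1/(2M)\}$, then $\int|\nabla f|^2\le4M\int ef^2$ on this space, and $\int ef^2>0$ for its nonzero elements. Some nonzero element has $Q^\mu(f)\ge0$, so $\mu\min\sigma\le4M\max\sigma$. By \eqref{eq:sigma} this gives $\int e\le C$, and then $E_{\alpha,\kappa}(u)=\frac12\int\sigma(\kappa+e)\le C$. Lemma \ref{lem:null} now bounds $N(u)$.
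\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Lemma \ref{lem:trace} gives $I^{1/24}(u)\le12K$. Apply Proposition \ref{prop:bound} and use $r(u)<N(u)$.
\end{proof}

\section{Conformal variations and the scalar spectral gap}\label{sec:gap}

In this section, we prove \eqref{eq:count-intro} and deduce Theorem \ref{thm:gap} by continuation in the exponent. For $a\in\R^3$, let $x_a=\ip ax$ on the domain and $U_a=du(\nabla x_a)$. Recall that $\nabla^2x_a=-x_ag$ and $|\nabla x_a|^2=|a|^2-x_a^2$.

\subsection{Corrected conformal variations}

\begin{lemma}\label{lem:conf}
For every smooth field $V\perp u$,
\begin{equation}\label{eq:HU}
H(U_a,V)=-2\int\sigma'e\,x_a\eta_V,\qquad H(U_a)=2\int\sigma'e^2x_a^2+\int G\,(|a|^2-3x_a^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_s$ be the flow of $\nabla x_a$. Then $\varphi_s^*g=c_sg$ with $\partial_sc_s|_{s=0}=-2x_a$. Put $u_s=u\circ\varphi_s$ and $V_s=V\circ\varphi_s$, so that $|du_s|^2=c_s\,e\circ\varphi_s$. By \eqref{eq:EL} and conformal invariance, $\int\sigma(e\circ\varphi_s)\ip{du_s}{dV_s}=0$. Hence
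\[
\alpha^{-1}DE_{\alpha,\kappa}(u_s)[V_s]=\int\bigl(\sigma(c_s\,e\circ\varphi_s)-\sigma(e\circ\varphi_s)\bigr)\ip{du_s}{dV_s}.
\]
Differentiating at $s=0$ gives the first identity. Next, $\eta_{U_a}=\frac12\partial_s|du_s|^2\big|_{s=0}=\frac12\ip{\nabla e}{\nabla x_a}-ex_a$. Since $G'=s\sigma'$,
\[
H(U_a)=2\int\sigma'e^2x_a^2-\int x_a\ip{\nabla(G(e))}{\nabla x_a}.
\]
Integrate by parts, using $\Div(x_a\nabla x_a)=|a|^2-3x_a^2$.
\end{proof}

The fields $U_a$ need not be negative directions for $H$; at the identity they are positive. The following estimate shows that, after a correction normal to the target sphere, they can be added to any nonpositive subspace of $H$ and remain negative for $Q$.

\begin{proposition}\label{prop:key}
For a smooth field $W\perp u$ and $a\in\R^3$, put
\[
Y(W,a)=W+U_a+w(e)\,x_a\,u .
\]
Then
\begin{equation}\label{eq:key}
Q\bigl(Y(W,a)\bigr)\le H(W)-\frac12\int\sigma ew\Bigl((1-w)(|a|^2-x_a^2)+3wx_a^2\Bigr),
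\end{equation}
and the last integral is positive if $a\ne0$.
\end{proposition}

\begin{proof}
Let $V=W+U_a$, $\eta=\eta_V$ and $f=wx_a$. From $|u|=1$ we get $Q(fu)=\int\sigma|\nabla f|^2$. From $V\perp u$ and $\Div(\sigma\ip V{\nabla u})=\sigma\eta$ we get
\[
Q(V,fu)=\int\sigma\bigl(f\eta-\ip V{du(\nabla f)}\bigr)=2\int\sigma f\eta .
\]
Expanding $H(W)=H(V-U_a)$ and using \eqref{eq:HU} gives
\[
H(V)=H(W)-H(U_a)-4\int\sigma'e\,x_a\eta .
\]
By \eqref{eq:elem}, $\sigma f-\sigma'ex_a=-\sigma'ewx_a$. Combining these identities with \eqref{eq:H},
\begin{align*}
Q(V+fu)&=H(W)-H(U_a)+\int\sigma|\nabla f|^2-2\int\sigma'\bigl(\eta^2+2ewx_a\eta\bigr)\\
&\le H(W)-H(U_a)+\int\sigma|\nabla f|^2+2\int\sigma'e^2w^2x_a^2 .
\end{align*}
By the Cauchy--Schwarz inequality, $|\nabla f|^2\le|a|^2(|\nabla(w(e))|^2+w^2)$. So \eqref{eq:wineq} gives $\int\sigma|\nabla f|^2\le\frac12|a|^2\int\sigma ew^2$. Insert $H(U_a)$ from \eqref{eq:HU} and use $\sigma'e^2(1-w^2)=\sigma ew(1+w)$:
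\[
Q(V+fu)-H(W)\le\int\Bigl(\tfrac12\sigma ew^2-G\Bigr)(|a|^2-x_a^2)+\int\Bigl(2G-2\sigma ew-\tfrac32\sigma ew^2\Bigr)x_a^2 .
\]
The two bounds in \eqref{eq:G} now yield \eqref{eq:key}. The integral there is positive for $a\neq0$ because $0<w<1$ wherever $e>0$.
\end{proof}

\subsection{Morse index and nullity}

Now let $n=2$. Let $\mathcal N$ be the span of the negative eigenfunctions of $J$. Let $\mathcal Z$ be the span of the eigenfields of the Jacobi operator with nonpositive eigenvalues, so that $\dim\mathcal Z=\ind_{\Sph^2}(u)+\nul_{\Sph^2}(u)$. By rotational invariance, $Bu$ and $du(Ax)$ are Jacobi fields for all $A,B\in\so$. Define the linear map
\[
\Pi:\mathcal Z\oplus\R^3\to\mathcal N\otimes\R^3
\]
by projecting each component of $Y(W,a)$ orthogonally onto $\mathcal N$ in $L^2(\sigma\,dA)$.

\begin{proposition}\label{prop:count}
If $N(u)=3$, then $\ker\Pi=\{(Bu,0):B\in\so\}$. Consequently,
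\[
\ind_{\Sph^2}(u)+\nul_{\Sph^2}(u)\le3I(u).
\]
\end{proposition}

\begin{proof}
The components of $Bu$ lie in $\ker J$, so $\Pi(Bu,0)=0$. Conversely, suppose that $\Pi(W,a)=0$. Then $Q(Y(W,a))\ge0$, while $H(W)\le0$. Proposition \ref{prop:key} forces $a=0$ and $Q(W)=0$. The components of $W$ are orthogonal to $\mathcal N$, so they lie in $\ker J$, and $W=Bu$ for a constant matrix $B$. We have $\ip{Bu}u=0$, and the image of $u$ has interior points by Lemma \ref{lem:rank}. Hence $B$ is skew. Counting dimensions gives $(\dim\mathcal Z+3)-3\le3I(u)$.
\end{proof}

\begin{corollary}\label{cor:low}
Let $u:\Sph^2\to\Sph^n$ be a nonconstant $\alpha$-harmonic map with $I(u)\le2$. Then $r(u)=2$ and $N(u)=3$. Regard $u$ as a map into $\Sph^2$.
\begin{enumerate}
\item If $I(u)=1$, then $u$ is isometric.
\item If $I(u)=2$, then $\ind_{\Sph^2}(u)=0$, and the Jacobi kernel is the $6$-dimensional space $\{Bu+du(Ax):A,B\in\so\}$.
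\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{eq:mult} and Lemma \ref{lem:rank}.

If $I(u)=1$, then $\dim\mathcal Z\le3$, so each $du(Ax)$ has the form $Bu$. The pullback metric is then invariant under all rotations of the domain, and equals $cg$ for a constant $c>0$. Comparing curvatures gives $c=1$, so $u$ is an isometry.

If $I(u)=2$, then Lemma \ref{lem:equiv} shows that the fields $Bu+du(Ax)$ span a space of dimension $6$. Since $\dim\mathcal Z\le6$, this space is all of $\mathcal Z$.
\end{proof}

\subsection{Continuation in the exponent}

We use the following compactness statement \cite[Lemma 5.11]{GZ}. Fix $\kappa$ and $n$. If $u_j:\Sph^2\to\Sph^n$ are $\alpha_j$-harmonic, $\alpha_j\to\alpha_*>1$, and $E_{\alpha_j,\kappa}(u_j)$ is bounded, then a subsequence converges smoothly to an $\alpha_*$-harmonic map. We also use that, by the min-max principle, the eigenvalues of $J$ depend continuously on $(\alpha,u)\in(1,\infty)\times C^1$.

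\begin{proof}[Proof of Theorem \ref{thm:gap}]
For an isometric map, $J=-\Div\nabla-2$ has index $1$. By Corollary \ref{cor:low}, it remains to show that the set
\[
\mathcal A=\{\alpha>1:\text{ some $\alpha$-harmonic map $u:\Sph^2\to\Sph^2$ has $I(u)=2$}\}
\]
is empty for each fixed $\kappa$.

\emph{The set $\mathcal A$ is open.} Let $u$ be $\alpha_*$-harmonic with $I(u)=2$, and let $\mathcal K$ be its Jacobi kernel. For small $V\in C^{2,1/2}(u^{-1}T\Sph^2)$, let $\Phi(\alpha,V)\in C^{0,1/2}$ be the $L^2$ gradient of $V\mapsto E_{\alpha,\kappa}(\exp_uV)$. The map $\Phi$ is smooth because $\kappa>0$. Its derivative in $V$ at $(\alpha_*,0)$ is self-adjoint and strongly elliptic, with kernel $\mathcal K$. For $\alpha$ near $\alpha_*$, the implicit function theorem gives $V_\alpha\perp\mathcal K$ with $\Phi(\alpha,V_\alpha)\in\mathcal K$ and $V_\alpha\to0$ as $\alpha\to\alpha_*$.

By invariance of the energy, $\Phi(\alpha,V_\alpha)$ is orthogonal to the six velocity fields of the domain and target rotations, written in this chart. By Corollary \ref{cor:low}(2), these fields converge to a basis of $\mathcal K$ as $\alpha\to\alpha_*$. So $\Phi(\alpha,V_\alpha)=0$ for $\alpha$ near $\alpha_*$. By elliptic regularity, $u_\alpha=\exp_uV_\alpha$ is a smooth $\alpha$-harmonic map. Continuity of eigenvalues gives $I(u_\alpha)\ge2$ and $I(u_\alpha)+N(u_\alpha)\le5$. Since $N(u_\alpha)\ge3$, we get $I(u_\alpha)=2$.

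\emph{The set $\mathcal A$ is closed in $(1,\infty)$.} Let $\alpha_j\in\mathcal A$ tend to $\alpha_*>1$, with corresponding maps $u_j$. Proposition \ref{prop:bound} with $\mu=1$ bounds their energies. A subsequence therefore converges smoothly to an $\alpha_*$-harmonic map $u$, with $I(u)\le2$ and $I(u)+N(u)\ge5$. A constant map has $I+N=1$, and $I(u)=1$ would give $I(u)+N(u)\le4$ by \eqref{eq:mult}. So $I(u)=2$.

\emph{The set $\mathcal A$ contains no exponent near $1$.} By Proposition \ref{prop:bound}, there is $\Lambda=\Lambda(\kappa)$ such that $E_{\alpha,\kappa}(u)\le\Lambda$ whenever $\alpha\le2$ and $I(u)=2$. By Corollary \ref{cor:low}(2) and \eqref{eq:split}, such a map has Morse index $2$ in $\Sph^3$. If $\alpha<\alpha_1(3,\kappa,\Lambda)$, Theorem \ref{thm:GZ} makes it isometric, which contradicts $I(u)=2$.

Since $(1,\infty)$ is connected, $\mathcal A$ is empty.
\end{proof}

\section{Sharp Morse index rigidity}\label{sec:final}

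In this section, we show that the threshold $3(n-2)$ is attained at every exponent, and then prove Theorem \ref{thm:main}.

\subsection{Stable maps of degree 2 for every exponent}

\begin{proposition}\label{prop:deg2}
For every $\alpha>1$ and $\kappa>0$ there is an $\alpha$-harmonic map $u:\Sph^2\to\Sph^2$ of degree $2$ with $I(u)=3$ and $\ind_{\Sph^2}(u)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} As in \cite{LMM1,LMM2}, we minimize in a symmetry class. Let $R_s$ be the rotation by the angle $s$ about the axis through a pole $p$, and let $\varrho$ be the reflection in the equatorial plane. Consider the maps in $W^{1,2\alpha}(\Sph^2,\Sph^2)$ with
\[
u\circ R_s=R_{2s}\circ u\quad\text{for all }s,\qquad u\circ\varrho=\varrho\circ u,\qquad u(p)=p .
\]
This class contains $z\mapsto z^2$ and no constant map. It is weakly closed, since $W^{1,2\alpha}$ embeds compactly in $C^0$. So it contains a minimizer $u$. Equivariance forces $u(p)=\pm p$, so the last condition does not restrict equivariant variations. Averaging an arbitrary variation field over the symmetry group shows that every minimizer is a critical point. It is smooth by \cite[Proposition 2.3]{SU}, where the value of $\kappa$ can be absorbed by scaling the domain metric.

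By the proof of Lemma \ref{lem:equiv}, after a rotation of the target about the axis, $u$ has the form \eqref{eq:equiv} with $k=2$. Replacing $\sin\beta$ by $|\sin\beta|$ gives another minimizer, which must also be smooth. Since $\beta'>0$, this forces $m=1$. So $u$ has degree $2$, and $I(u)=N(u)=3$ by Lemma \ref{lem:equiv}.

\emph{Step 2: $\beta'\le2\sin\beta$.} The function $y=\log\tan(\beta/2)$ is odd and increasing, and $y'=\beta'/\sin\beta$. We must show that $y'\le2$. At the pole $t=+\infty$, the leading Taylor term of the kernel function $\sin\beta\cos2\theta$ is a nonzero homogeneous harmonic polynomial, necessarily of degree $2$. Hence $y=2t+O(1)$ as $t\to+\infty$.

Equation \eqref{eq:EL} reads $(\sigma\beta')'=4\sigma\sin\beta\cos\beta$, and $e=(4+y'^2)\cosh^2t\,\sech^2y$. With $\gamma=e\sigma'/\sigma>0$, these give
\begin{equation}\label{eq:y}
\Bigl(1+\frac{2\gamma y'^2}{4+y'^2}\Bigr)y''=(y'^2-4)\tanh y+2\gamma y'\,(y'\tanh y-\tanh t).
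\end{equation}
Suppose that $y-t$ has a negative minimum on $(0,\infty)$. There $y'=1$ and $0<y<t$, so \eqref{eq:y} gives $y''<0$, which is impossible. Thus $y\ge t$ on $[0,\infty)$. By \eqref{eq:y}, $y''>0$ at every $t>0$ where $y'>2$. If $y'(t_0)>2$ for some $t_0>0$, then $y'\ge y'(t_0)$ on $[t_0,\infty)$, contradicting $y=2t+O(1)$. Since $y'$ is even, the claim follows.

\emph{Step 3: frequencies $0$ and $1$.} The circle acts on maps $Y:\Sph^2\to\R^3$ by $Y\mapsto R_{-2s}\,Y\circ R_s$, and preserves $Q$ and $H$. Let $[0]$ be its trivial real representation and $[j]$ the $2$-dimensional one of frequency $j\ge1$. It suffices to show that $H\ge0$ in each frequency.

The map $\Pi$ is equivariant, with the parameter $a$ ranging over $[0]\oplus[1]$. By Lemma \ref{lem:equiv} and Proposition \ref{prop:count},
\[
\mathcal N\otimes\R^3=([0]\oplus[1])\otimes([0]\oplus[2])=[0]\oplus[1]\oplus[1]\oplus[2]\oplus[3],\qquad\ker\Pi=[0]\oplus[2].
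\]
Let $\mathcal Z'$ be the part of $\mathcal Z$ of frequency at most $1$. Counting dimensions in these frequencies gives $(\dim\mathcal Z'+3)-1\le5$, so $\dim\mathcal Z'\le3$. The Jacobi fields $du(Ax)$ already span a $3$-dimensional subspace of $\mathcal Z'$. So $H\ge0$ in frequencies $0$ and $1$.

\emph{Step 4: frequencies $j\ge2$.} Since $H\ge Q$, it suffices to show that $Q\ge0$. By density we may use fields that vanish near the poles. In the invariant frame $E_1=(\cos\beta\,\ee^{2i\theta},-\sin\beta)$, $E_2=(i\ee^{2i\theta},0)$, a field $V=aE_1+bE_2$ satisfies
\[
Q(V)=\iint\sigma\Bigl(a_t^2+b_t^2+(a_\theta-2b\cos\beta)^2+(b_\theta+2a\cos\beta)^2-4a^2\sin^2\beta-b^2\beta'^2\Bigr)d\theta\,dt .
\]
A field of frequency $j$ is the $Q$-orthogonal sum of a field with
\[
a=(\xi+\zeta)\cos j\theta,\qquad b=(\xi-\zeta)\sin j\theta,
\]
where $\xi,\zeta$ are functions of $t$, and a rotated field of the same type. For such a field $Q(V)=2\pi q_j(\xi,\zeta)$, where $\omega=4\sin^2\beta-\beta'^2$ and
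\[
q_j=\int_\R\sigma\Bigl(\xi'^2+\zeta'^2+(j+2\cos\beta)^2\xi^2+(j-2\cos\beta)^2\zeta^2-\tfrac12|Du|^2(\xi^2+\zeta^2)-\omega\,\xi\zeta\Bigr)dt .
\]
Clearly $q_j\ge q_2$ for $j\ge2$. An infinitesimal rotation of the target about a horizontal axis gives a field with $a=\cos2\theta$ and $b=-\cos\beta\sin2\theta$, whose components lie in $\ker J$. Hence the positive functions $\xi_0=\frac12(1-\cos\beta)$ and $\zeta_0=\frac12(1+\cos\beta)$ solve the Euler--Lagrange system of $q_2$. Integration by parts then gives
\[
q_2(\xi,\zeta)=\int_\R\sigma\Bigl(\xi_0^2\bigl((\xi/\xi_0)'\bigr)^2+\zeta_0^2\bigl((\zeta/\zeta_0)'\bigr)^2+\tfrac12\omega\,\xi_0\zeta_0\,(\xi/\xi_0-\zeta/\zeta_0)^2\Bigr)dt .
\]
This is nonnegative, because $\omega\ge0$ by Step 2.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ satisfy \eqref{eq:hyp}, put $r=r(u)$, and suppose that $u$ is not isometric. Theorem \ref{thm:gap} gives $I(u)\ge3$. By \eqref{eq:split} and \eqref{eq:hyp},
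\begin{equation}\label{eq:reduce}
\ind_{\Sph^r}(u)=\ind_{\Sph^n}(u)-(n-r)I(u)<3(r-2).
\end{equation}
Hence $r\ge3$, which proves (2).

For (1), let $C=C(\kappa,\frac54,3)\ge3$ be given by Theorem \ref{thm:apriori}, and put
\[
\alpha_0=\min\Bigl\{\tfrac54,\ \min_{3\le m\le C}\alpha_1(m,\kappa,C)\Bigr\}.
\]
This number depends only on $\kappa$. If $\alpha<\alpha_0$, then $n\ge3\ge\frac{12}5\alpha$, so $E_{\alpha,\kappa}(u)\le C$ and $r\le C$. By \eqref{eq:reduce}, Theorem \ref{thm:GZ} applies to $u:\Sph^2\to\Sph^r$. It shows that $u$ is isometric, a contradiction.

For (3), let $C=C(\kappa,\bar\alpha,3)$ be given by Theorem \ref{thm:apriori}, and let $n_0=\max\{\frac{12}5\bar\alpha,4C\}$. For $n\ge n_0$ and $\alpha\le\bar\alpha$ we have $r\le C\le n/4$. If $I(u)\ge4$, then \eqref{eq:split} gives $\ind_{\Sph^n}(u)\ge4(n-r)\ge3n$, contrary to \eqref{eq:hyp}. So $I(u)=3$. By \eqref{eq:mult}, $r+1\le N(u)\le5$. Thus $r\in\{3,4\}$, and \eqref{eq:split} gives $\ind_{\Sph^n}(u)\ge3(n-4)$.

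Finally, by \eqref{eq:split}, the map of Proposition \ref{prop:deg2} has Morse index $3(n-2)$ in $\Sph^n$ for every $n\ge2$ and every $\alpha>1$.
\end{proof}

\end{document}
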